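\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{obs}[prop]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\Cr}{\mathcal C}
\newcommand{\Pa}{\mathcal P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Kneser's tetration for complex bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Kneser's solution of $T(z+1)=b^{T(z)}$, $T(0)=1$, continues analytically in the base to all of $\C\setminus(-\infty,e^{1/e}]$. For each of these bases, a translate of the continued solution solves the same problem on $\Re z>-2$. The translation cannot be avoided: near $b=1$, the singularities of the continued solution enter every right half-plane.
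\end{abstract}
\maketitle

\section{Introduction}

An old question of iteration theory is to interpolate the iterates of an exponential map. Given a base $b$, one looks for a holomorphic function $T$, called a \emph{tetration}, such that
\begin{equation}\label{eq:tet}
T(z+1)=b^{T(z)},\qquad T(0)=1.
\end{equation}
The inverse of $T$ solves the Abel equation of $z\mapsto b^z$. Solutions can be perturbed by periodic functions, so the point is to single out a natural one.

This has been done for real bases $b>1$. For $b<e^{1/e}$ one uses the Koenigs function of the attracting fixed point, and for $b=e^{1/e}$ the Fatou coordinate of the parabolic point, see \cite{milnor,KT,TK2}. For $b>e^{1/e}$ there is no real fixed point. Kneser's construction \cite{kneser}, given for $b=e$, then produces a real solution from a pair of conjugate fixed points $L_\pm$. It is holomorphic on $\Re z>-2$ and tends to $L_\pm$ as $\Im z\to\pm\infty$.

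We treat here all bases in the slit plane $\B=\C\setminus(-\infty,e^{1/e}]$, to which $L_\pm$ continue analytically. The problem of tetration for complex bases has two forms.
\begin{enumerate}
\item[(A)] Does \eqref{eq:tet} have, for every $b\in\B$, a solution which is holomorphic on $\Re z>-2$ and tends to $L_\pm(b)$ at $\pm i\infty$?
\item[(B)] Does Kneser's solution continue analytically in $b$ to $\B$?
\end{enumerate}
We answer both questions affirmatively. We also show that no single family of solutions answers both.

\medskip
Kouznetsov \cite{kouznetsov} introduced the conditions at $\pm i\infty$ in order to compute the solution for $b=e$. Trappmann and Kouznetsov \cite{TK1} characterized Kneser's Abel function by an injectivity property, and Paulsen and Cowgill \cite{PC} studied its uniqueness and computation for real bases. The closest work to ours is that of Paulsen \cite{paulsen}, who considers conditions of type (A) for complex bases, studies uniqueness, and approximates solutions numerically. Computations by S.~Levenstein, circulated on the Tetration Forum, had suggested that Kneser's solution can be continued around $e^{1/e}$ and does not arrive at the Koenigs solution. Solutions of a different kind are constructed in \cite{nixon}. To our knowledge, neither (A) nor (B) has been proved.

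The classical constructions do not cover these bases. Kneser uses reflection in the real axis and linearization at a repelling point. For non-real $b$ the symmetry is lost, and one fixed point can be neutral and non-linearizable. The perturbed Fatou coordinates of Douady, Lavaurs and Shishikura \cite{douady,shishikura} need no linearization, but they are defined when the two fixed points are close to each other. We take from this theory the idea of gluing the sides of a crescent which joins the fixed points, and the quasiconformal construction of the Abel function. An explicit computation shows that the straight segment between the fixed points bounds a crescent for \emph{every} base in $\B$.

The main difficulty is the condition $T(0)=1$. It requires that the singular value be reached by pulling the crescent back finitely many times, and the number of steps could become infinite at some base. We exclude this by Rad\'o's theorem. The conflict between (A) and (B) comes from a conformal welding which degenerates as $b\to1$, and which makes one turn for each iterated logarithm of $1/(b-1)$.

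\medskip
\paragraph{\bf Perspectives}
We give only a lower bound for the drift of the singularities near $b=1$, along bases close to the real axis. We expect it to be sharp. We also do not discuss whether the conditions in (A) alone determine the solution.

\medskip
\paragraph{\bf Organization of the paper}
Section~\ref{sec:main} contains the statement of the Theorem. In Section~\ref{sec:cres} we define crescents and construct their Abel functions. Section~\ref{sec:ex} describes the real and the neutral cases. The Theorem is proved in Section~\ref{sec:proof}. Three elementary arguments are postponed to Section~\ref{sec:app}.

\section{Main definitions and results}\label{sec:main}

Let $a=\operatorname{Log}b$ be the principal logarithm, and $b^z=e^{az}$. The change of variable $w=az$ conjugates $E_b(z)=b^z$ to
\[
f(w)=ae^w.
\]
For $|\Re\theta|<\pi$, put
\begin{equation}\label{eq:theta}
a(\theta)=\frac{\theta}{\sin\theta}\,e^{-\theta\cot\theta},\qquad
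\lambda_\pm(\theta)=\theta\cot\theta\pm i\theta=\frac{\theta e^{\pm i\theta}}{\sin\theta}.
\end{equation}
For $a=a(\theta)$, the points $\lambda_\pm$ are fixed by $f$, with multipliers $\lambda_\pm$.

\begin{prop}\label{prop:theta}
The function $a(\theta)$ maps $(0,\pi)$ increasingly onto $(1/e,\infty)$. Its inverse extends holomorphically to $\C\setminus(-\infty,1/e]$, with values in the strip $0<\Re\theta<\pi$. This extension continues from the upper half-plane across $(0,1/e)$, where it takes the values $i\tau$, $\tau>0$.
\end{prop}

The proof is in the Appendix. Each $b\in\B$ thus determines $\theta$, and two fixed points $L_\pm(b)=\lambda_\pm/a$ of $E_b$. We use the description of Kneser's function given in \cite{TK1}.

\begin{defi}[Kneser's tetration]\label{def:kneser}
Let $b>e^{1/e}$. The open segment $(\lambda_-,\lambda_+)$ and its image by $f$ bound a region, which becomes a cylinder when its sides are glued by $f$. \emph{Kneser's Abel function} is the holomorphic solution of $A\circ f=A+1$ on this region which induces a bijection of the cylinder onto $\C/\Z$. It is unique up to a constant, and the equation extends it along $\R$. \emph{Kneser's tetration} $T_b$ is the inverse of $z\mapsto A(az)-A(a)$.
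\end{defi}

We regard $T_b$ as a germ at $z=0$. A family of germs $(T_b)_{b\in U}$ is \emph{holomorphic} if $(b,z)\mapsto T_b(z)$ is holomorphic near $U\times\{0\}$.

\begin{defi}[Abscissa]
The \emph{abscissa} $R(b)$ of a germ $T_b$ is the infimum of the numbers $R$ for which some holomorphic function on $\Re z>R$ has the germ $E_b^{\circ n}(T_b(z-n))$ at every large integer $n$. This function is again denoted by $T_b$. It satisfies $T_b(z+1)=b^{T_b(z)}$.
\end{defi}

Let $\log^*x$ be the number of logarithms needed to bring $x$ into $(-\infty,1]$.

\begin{thm}\

1. Kneser's tetrations $T_b$, $b>e^{1/e}$, extend in a unique way to a holomorphic family of germs $(T_b)_{b\in\B}$. They satisfy $T_b(0)=1$.

2. The abscissa $R(b)$ is finite for every $b\in\B$. Every base has a neighborhood $U$ such that $T_b(z)$ is holomorphic on $U\times\{\Re z>R\}$ for some $R$. Uniformly for bounded $\Re z$,
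\[
T_b(z)\to L_\pm(b)\quad\text{as }\Im z\to\pm\infty .
\]
Moreover, $T_b$ has a zero $\zeta$ with $\Re\zeta=R(b)+1$. The function $T_b(z+\zeta+1)$ solves \eqref{eq:tet}, is holomorphic on $\Re z>-2$, and has the same limits.

3. The family of germs continues holomorphically from the upper half-plane across every $b_0\in(1,e^{1/e})$. The germ obtained at $b_0$ is not real.

4. There is a constant $C$ such that, for every $b_0>1$ close enough to $1$ and all $b\in\B$ in some neighborhood of $b_0$,
\[
R(b)\ge\log^*\frac1{b_0-1}-C.
\]
\end{thm}

\begin{obs}
Points 1 and 2 answer (B) and (A) respectively. By point 4 and the identity theorem, there is no $R$ for which Kneser's tetration extends holomorphically to $\B\times\{\Re z>R\}$. In particular, solutions of (A) which agree with Kneser's for real bases cannot depend holomorphically on $b\in\B$.
\end{obs}

\begin{obs}\label{rem:sym}
The identity theorem gives $T_{\bar b}(\bar z)=\overline{T_b(z)}$. By point 3, the continuations to $b_0\in(1,e^{1/e})$ from above and from below are different. Neither is the Koenigs solution, which is real.
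\end{obs}

\section{Crescents and their Abel functions}\label{sec:cres}

Let $\theta\ne0$, $|\Re\theta|<\pi$ and $a=a(\theta)$. We send the fixed points to infinity by the coordinate
\[
w=W(\xi)=p\lambda_++q\lambda_-,\qquad p=p(\xi)=\frac1{1+e^{-\xi}},\quad q=1-p .
\]
Thus $e^\xi=(w-\lambda_-)/(\lambda_+-w)$. The map $W$ is injective modulo $2\pi i$, and its poles are the odd multiples of $\pi i$. Let $\sigma(x)=\log(\sin x/x)$ on $|\Re x|<\pi$, with $\sigma(0)=0$. From
\[
f(w)-\lambda_-=\lambda_-(e^{2i\theta p}-1),\qquad \lambda_+-f(w)=\lambda_+(1-e^{-2i\theta q}),
\]
we get $f\circ W=W\circ\Phi$, where
\begin{equation}\label{eq:lift}
\Phi(\xi)=\xi+\Delta(\xi),\qquad \Delta(\xi)=-i\theta+\sigma(\theta p)-\sigma(\theta q).
\end{equation}
If $\Re c>0$, then $p(cy)$ converges exponentially as $y\to\pm\infty$. We use the limits to define functions of $p(cy)$ at $y=\pm\infty$.

\begin{defi}[Crescents]\label{def:adm}
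A pair $\omega=(\theta,c)$ with $\Re c>0$ is \emph{admissible} if, for all $y\in[-\infty,+\infty]$,
\begin{enumerate}
\item[(i)] $|\Re(\theta p(cy))|<\pi$ and $|\Re(\theta q(cy))|<\pi$,
\item[(ii)] $\Re\Phi'(cy)>0$,
\item[(iii)] $-2\pi\Re(1/c)<\Im(\Delta(cy)/c)<0$.
\end{enumerate}
In the coordinate $\xi/c$, the curve $\Phi(c\R)$ is then a graph lying below $\R$. The \emph{crescent} $\Cr$ is the closed region between $c\R$ and $\Phi(c\R)$.
\end{defi}

Admissibility is an open condition. For $c=1$, the line $c\R$ corresponds to the segment between the fixed points. Other values of $c$ are needed only for points 3 and 4 of the Theorem.

\begin{prop}\label{prop:adm}\

a) The pair $(\theta,1)$ is admissible whenever $0<\Re\theta<\pi$.

b) For every $\tau_0>0$ there is $\delta>0$ such that $(i\tau+\eta,e^{i\varepsilon})$ is admissible whenever $|\tau-\tau_0|<\delta$, $\eta,\varepsilon\in[0,\delta]$ and $(\eta,\varepsilon)\neq(0,0)$.
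\end{prop}

The proof is in the Appendix. Let $\Pa$ be the connected component of the set of admissible pairs which contains those of a). It also contains those of b).

For $\omega\in\Pa$, the map $W$ is \emph{holomorphic and injective on $\Cr$}. Indeed, by (iii), $\Cr$ is disjoint from its translates by nonzero multiples of $2\pi i$, and the only pole it could contain is $-\pi i$. This pole never lies on $\partial\Cr$, since $f\circ W$ is finite on $c\R$. For $\theta\in(0,\pi)$ and $c=1$ it lies outside $\Cr=\{-\theta\le\Im\xi\le0\}$. By connectedness it lies outside $\Cr$ for all $\omega\in\Pa$.

We use the theorem of Ahlfors and Bers \cite{AB} in the following form. Let $\mu_\omega$ be Beltrami coefficients on $\C$, holomorphic in $\omega$, with $|\mu_\omega|\le k<1$. Then the quasiconformal homeomorphism $\chi_\omega$ of $\C$ with coefficient $\mu_\omega$ which fixes $0$ and $1$ is holomorphic in $\omega$, and $(\omega,t)\mapsto(\omega,\chi_\omega(t))$ is a homeomorphism.

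\begin{prop}\label{prop:abel}
For $\omega\in\Pa$ there is a unique function $\alpha$, holomorphic near $\Cr$, with $\alpha(0)=0$ and $\alpha\circ\Phi=\alpha+1$ on $c\R$, which induces a bijection $\Cr/\Phi\to\C/\Z$. Put
\[
\Omega=\bigcup_{n\ge0}(\alpha(\Cr)+n),\qquad G(\alpha(\xi)+n)=f^{\circ n}(W(\xi)).
\]
Then $G(z+1)=f(G(z))$, the function $G$ is holomorphic in $(\omega,z)$, and $G'\ne0$.

Locally in $\omega$, there are homeomorphisms $\chi_\omega$ as above, commuting with $t\mapsto t+1$ and sending $\{0\le\Re t\le1\}$ onto $\alpha(\Cr)$, such that $H_\omega=G\circ\chi_\omega$ tends to $\lambda_\pm$ as $\Im t\to\pm\infty$, uniformly in $\omega$ and for bounded $\Re t$.
\end{prop}

\begin{proof}
We follow the method of \cite{shishikura}. Fix $\omega_0=(\theta_0,c_0)$, and write $\Phi_{\theta_0}(c_0y)/c_0=A(y)+i\beta(A(y))$ with $A,\beta$ real. The functions $A(y)-y$ and $\beta'$ are bounded, while $A'$ and $-\beta$ lie between positive constants. For $t=x+iy$ with $0\le x\le1$, put
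\[
\Xi(t)=X+ix\beta(X),\qquad X=(1-x)y+xA(y).
\]
This map is bi-Lipschitz and preserves orientation. For $\omega$ near $\omega_0$, put
\[
\xi_\omega(t)=c\Big(\Xi(t)+x\Big(\frac{\Delta_\theta(cy)}c-\frac{\Delta_{\theta_0}(c_0y)}{c_0}\Big)\Big).
\]
The added term is uniformly $C^1$-small. Hence $\xi_\omega$ is a uniformly bi-Lipschitz diffeomorphism of the strip onto $\Cr$, and $\xi_\omega(1+iy)=\Phi(\xi_\omega(iy))$. Its Beltrami coefficient is holomorphic in $\omega$. Extend this coefficient $1$-periodically, and let $\chi_\omega$ be the normalized solution. The map $\chi_\omega(\chi_\omega^{-1}(z)+1)$ is conformal, has no fixed point and sends $0$ to $1$, so it is $z+1$.

Put $\alpha=\chi_\omega\circ\xi_\omega^{-1}$. Then $H_\omega$ is the extension of $W\circ\xi_\omega$ to $\Re t\ge0$ by $H_\omega(t+1)=f(H_\omega(t))$. It has the stated limits and is holomorphic in $\omega$. It is a piecewise smooth local homeomorphism with the same Beltrami coefficient as $\chi_\omega$. Therefore $G$ is continuous in $(\omega,z)$ and holomorphic in $z$ inside $\Omega$, with $G'\ne0$. For $z=\chi_{\omega_1}(t)$, Taylor's formula gives
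\[
G_\omega(z)=H_\omega(t)-G'_{\omega_1}(z)(\chi_\omega(t)-z)+o(|\omega-\omega_1|),
\]
so $G$ is also holomorphic in $\omega$. The functional equation extends $G$ across $\partial\Omega$, and hence $\alpha$ across $\partial\Cr$.

Two choices of $\alpha$ differ by an automorphism of $\C$ which commutes with $z+1$ and fixes $0$. They are therefore equal.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[Real bases $b>e^{1/e}$]\label{ex:real}
For $\theta\in(0,\pi)$ and $c=1$, the set $W(\Cr)$ is the region of Definition~\ref{def:kneser}, and $\alpha\circ W^{-1}$ is Kneser's Abel function. By uniqueness, $\Omega$ and $G$ are symmetric with respect to $\R$, and $\Omega\cap\R=[0,\infty)$. For $\theta=\pi/2$ we have $G(0)=W(0)=0$.
\end{example}

\begin{example}[Neutral fixed points]
Let $\lambda=e^{it}$ with $0<t<\pi$, and $b=\exp(\lambda e^{-\lambda})$. Then $b\in\B$, and $L_+(b)$ has multiplier $\lambda$. The Theorem applies whether this point is of parabolic, Siegel or Cremer type.
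\end{example}

\begin{example}[Real bases $1<b<e^{1/e}$]\label{ex:koenigs}
Here $\theta=i\tau$. We write
\[
\lambda=\lambda_+<1<\Lambda=\lambda_-,\qquad \nu=\log(1/\lambda),\qquad P=\log\Lambda .
\]
The basin of $\lambda$ contains $(-\infty,\Lambda)$. Let $K$ be the Koenigs function on this basin, with $K\circ f=\lambda K$, normalized by $K(0)=-\lambda$. It increases on $(-\infty,\Lambda)$. Its local inverse $\varphi$ at $\lambda$ can vanish only at $-\lambda$. Hence the formula $\varphi(x)=\log(\varphi(\lambda x)/a)$ extends $\varphi$, step by step, to a univalent function on the unit disc, and $\varphi(-\lambda)=0$. The solution $\varphi(\lambda^u)$ is holomorphic on $\Re u>0$, and its zeros are
\[
u_k=1+(2k+1)\pi i/\nu,\qquad k\in\Z .
\]
Let $\psi$ be the entire function with $\psi(\Lambda x)=f(\psi(x))$, $\psi(0)=\Lambda$ and $\psi'(0)=-1$. It has no zeros, and it maps $(0,\infty)$ onto $(\lambda,\Lambda)$. Denote the inverse by $J$. On $(\lambda,\Lambda)$ we have two real Abel functions,
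\[
u(w)=-\frac{\log K(w)}{\nu},\qquad v(w)=\frac{\log J(w)}{P}.
\]
\end{example}

\section{Proof of the Theorem}\label{sec:proof}

The four points are proved in four steps.

\emph{Step 1.} In Subsection~\ref{sub:zero} we continue $G$ to the left until it vanishes, and we use this zero to normalize it.

\emph{Step 2.} In Subsection~\ref{sub:half} we continue $G$ near the two fixed points, and obtain a half-plane.

\emph{Step 3.} In Subsection~\ref{sub:weld} we show that, for $1<b<e^{1/e}$, the cylinder is the welding of two Koenigs half-cylinders.

\emph{Step 4.} In Subsection~\ref{sub:drift} we count the turns made by this welding.

\subsection{The first zero}\label{sub:zero}

Suppose that $H_\omega$ has been extended to $\Re t\ge s$ for $\omega$ near $\omega_0$, and that $H_{\omega_0}$ has no zero in $\Re t\ge s'+1$, where $s-1\le s'<s$. Since $f$ omits $0$ and the limits $\lambda_\pm$ are nonzero, the same holds for nearby $\omega$. The formula
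\[
H_\omega(t)=\log(H_\omega(t+1)/a)
\]
then extends $H_\omega$ to $\Re t\ge s'$, with the same limits. The corresponding extension of $G$ is holomorphic in $(\omega,z)$, and $G'\neq0$.

Apply this with $s'=-1,-2,\dots$ as long as possible. Either $H_{\omega_0}$ extends to $\C$ without zeros, or it extends to some half-plane $\Re t\ge-N$, $N\ge0$, and has a zero $t_*$ there. In the second case $\Re t_*<-N+1$. This zero is unique, because $f^{\circ N}(H_{\omega_0}(t))=H_{\omega_0}(t+N)$ is injective on $-N\le\Re t\le-N+1$. We call $z_*=\chi_{\omega_0}(t_*)$ the \emph{first zero}. It is the only zero of $G$ in $\Omega-N$, so it does not depend on the choice of $\chi_\omega$.

We recall Rad\'o's theorem \cite[Chapter 15]{rudin}: a continuous function on an open subset of $\C^n$ which is holomorphic outside its zero set is holomorphic.

\begin{prop}\label{prop:zero}
The first zero exists for every $\omega\in\Pa$ and is holomorphic in $\omega$.
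\end{prop}

\begin{proof}
Let $U\subset\Pa$ be the set where it exists. By Example~\ref{ex:real}, $U$ is not empty.

Let $\omega_0\in U$. For small $\eta>0$, the map $H_{\omega_0}$ extends to $\Re t\ge-N-\eta$, with $t_*$ as its only zero. Since $G'\ne0$, the map $H_\omega$ has exactly one zero there for nearby $\omega$, and the corresponding zero of $G$ is holomorphic in $\omega$. It is the first zero, reached after $N$ or $N+1$ steps. Thus $U$ is open and $z_*$ is holomorphic on $U$.

Let $\omega_0\notin U$. For each $n$, the map $H_\omega$ extends without zeros to $\Re t\ge-n$ when $\omega$ is close to $\omega_0$. Hence $z_*\to\infty$ as $\omega\to\omega_0$ in $U$. On the other hand, $z_*$ is never a positive integer, since $G(n)=f(G(n-1))\ne0$. The function $h$, equal to $1/(z_*-1)$ on $U$ and to $0$ elsewhere, is therefore continuous on $\Pa$. By Rad\'o's theorem it is holomorphic. If it vanished somewhere, it would be nonconstant, hence open, and it would take the value $1/n$ for all large integers $n$. This is impossible, so $U=\Pa$.
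\end{proof}

We obtain a holomorphic family of germs
\begin{equation}\label{eq:T}
T_\omega(z)=G(z_*+1+z)/a,\qquad T_\omega(0)=1 .
\end{equation}
Multiplying $c$ by a positive number changes neither the crescent nor $T_\omega$. Being holomorphic in $c$, the germ $T_\omega$ is \emph{locally independent of $c$}.

For $b\in\B$, put $T_b=T_{(\theta,1)}$, with $\theta$ given by Proposition~\ref{prop:theta}. If $b$ is real, then $z_*$ is real by symmetry, and $T_b$ is Kneser's tetration by Example~\ref{ex:real}. Uniqueness follows from the identity theorem. This proves point 1.

\subsection{Extension to a half-plane}\label{sub:half}

Here $c=1$, and all estimates are locally uniform in $\theta$. Put $\nu_\pm=\Delta(\pm\infty)$, so that $\Im\nu_\pm<0$. On a half-plane where $\Re\xi$ is large, $\Phi$ is univalent and
\[
\Phi(\xi)=\xi+\nu_++O(e^{-\Re\xi}).
\]
Both $1$ and $i\nu_+$ lie in the open convex cone $\{\Re\xi>0,\ \Im(\xi/\nu_+)>0\}$. Choose a closed convex subcone $V$ which has them in its interior.

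Write a large $\xi\in V$ as $y+r\nu_+$ with $y,r$ real. On the segment from $\xi$ to $y$, the real part is at least a constant times $|\xi|$. The forward or backward orbit of $\xi$ follows this segment with total error $o(1)$. It therefore contains exactly one point $\Phi^{\circ(-n)}(\xi)$, $n=r+O(1)$, of $\Cr\setminus\Phi(\R)$. Put $\alpha(\xi)=\alpha(\Phi^{\circ(-n)}(\xi))+n$. This extends $\alpha$ holomorphically to the far part of $V$. The extension is injective, since $\alpha$ induces an injection of $\Cr/\Phi$ into $\C/\Z$.

On any smaller cone, Koebe's distortion theorem gives $\alpha''/\alpha'=O(1/|\xi|)$. Hence
\[
1=\alpha(\Phi(\xi))-\alpha(\xi)=\alpha'(\xi)\,\nu_+(1+o(1)),
\]
and $\alpha(\xi)=\xi/\nu_++o(|\xi|)$. By Rouch\'e's theorem, the image of $\alpha$ contains the far part $V_+$ of a sector of the upper half-plane which has the directions $1/\nu_+$ and $i$ in its interior. On $V_+$, the function $W\circ\alpha^{-1}$ tends to $\lambda_+$ at infinity. It is locally given by $W(\Phi^{\circ n}(\alpha^{-1}(z-n)))$ with $z-n$ near $\alpha(\Cr)$. So it is holomorphic in $(\theta,z)$, and it equals $G$ on $V_+\cap\Omega$.

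In the same way, $G$ extends to the far part $V_-$ of a sector of the lower half-plane around the directions $-1/\nu_-$ and $-i$, where it tends to $\lambda_-$.

The curve $\partial\Omega=\alpha(\R)$ has asymptotic directions $1/\nu_+$ and $-1/\nu_-$, and $\Omega$ contains the positive integers. Therefore $\Omega\cup V_+\cup V_-$ contains a right half-plane. This proves that $R(b)<+\infty$, together with the joint holomorphy. It also gives the limits, since $V_\pm$ contain the ends of every vertical strip.

If $R(b)=-\infty$, then $G$ would extend to an entire solution of $G(z+1)=ae^{G(z)}$ which vanishes at $z_*$. This is impossible. Finally, suppose that $T_b$ has no zero on the line $\Re z=R(b)+1$. Its limits being nonzero, it has no zero in $\Re z>R(b)+1-\eta$ for some $\eta>0$. A logarithm then extends $T_b$ to $\Re z>R(b)-\eta$, a contradiction. This proves point 2.

\subsection{The bases $1<b<e^{1/e}$}\label{sub:weld}

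Let $b_0\in(1,e^{1/e})$ correspond to $\theta=i\tau$, and let $\varepsilon>0$ be small. The germ $T_{(\theta,e^{i\varepsilon})}$ is holomorphic in $\theta$ on a full neighborhood of $i\tau$. For $\Re\theta>0$ it equals $T_{(\theta,1)}$, by Proposition~\ref{prop:adm}~b) and the local independence of $c$. This is the continuation claimed in point 3.

From now on $\omega=(i\tau,e^{i\varepsilon})$, and we use the notation of Example~\ref{ex:koenigs}.

\begin{prop}\label{prop:weld}
For small $\varepsilon$ there are continuous injective maps
\[
Z_+:\{\Im u\ge0\}\to\C,\qquad Z_-:\{\Im v\le0\}\to\C,
\]
holomorphic in the interior and commuting with the translation by $1$, such that:

a) $Z_+(u(w))=Z_-(v(w))$ for $w\in(\lambda,\Lambda)$;

b) $G(Z_+(u))=\varphi(\lambda^u)$ when $\Im u$ is bounded and $\Re u$ is large;

c) $z_*=Z_+(u_0)$, and the identity in b) holds near the ray $u_0+[0,\infty)$.
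\end{prop}

\begin{proof}
Let $\Sigma=\{0\le\arg\xi\le\varepsilon\}$. On $\Sigma\cup(-\Sigma)$ we have $\Re\Phi'>0$ and $\Re\Delta\ge\mathrm{const}>0$, and $\Phi$ is real on $\R$. So $\Phi$ is injective on each of the two sectors, and it preserves the sign of $\Im\xi$. Together with (iii), this gives
\[
\Sigma=\Cr_+\cup\Phi(\Sigma),\qquad \Phi(-\Sigma)=(-\Sigma)\cup\Cr_-,\qquad \Cr_\pm=\Cr\cap\{\pm\Im\xi\ge0\},
\]
where the sets in each union meet only along a boundary curve.

The function $\tilde u=u\circ W$ extends univalently to a half-plane where $\Re\xi$ is large, as $\xi/\nu+\mathrm{const}+O(e^{-\Re\xi})$. All orbits in $\Sigma$ enter this half-plane. Hence $\tilde u$ extends injectively to $\Sigma$, and it identifies $\Cr_+/\Phi$ with $\{\Im u\ge0\}/\Z$. Using backward orbits, $v\circ W$ identifies $\Cr_-/\Phi$ with $\{\Im v\le0\}/\Z$. Let $Z_\pm$ be $\alpha$ written in these coordinates. Then a) and b) hold. The images of $Z_+$ and $Z_-$ cover $\C$, and $Z_+^{-1}(\Omega)=\tilde u(\Sigma)$.

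Consider now $G$ on $\Omega-N$, with $N$ as in Subsection~\ref{sub:zero}. By analytic continuation $G(Z_-(v))=\psi(\Lambda^v)$, which does not vanish. By forward iteration $K(G(Z_+(u)))=\lambda^u$. Hence $z_*=Z_+(u_k)$ for some $k\ge0$, and $u_k+N\in\tilde u(\Sigma)$.

If $\varepsilon$ is small, the points of $\Sigma$ with $\Im\tilde u\ge\pi/\nu$ have large real part. There $\tilde u(\xi+2\pi i)=\tilde u(\xi)+2\pi i/\nu$. Moreover, $\tilde u$ maps the line $\Im\xi=\pi$, on which $W<\lambda$, increasingly into the line $\Im u=\pi/\nu$. It follows that $\tilde u(\Sigma)$ contains the whole ray $u_0+N+[0,\infty)$. The identity in b) thus continues along $u_0+[0,\infty)$, and $G(Z_+(u_0))=0$. Since $G$ has only one zero in $\Omega-N$, we get $k=0$.
\end{proof}

The function $e^{2\pi iZ_+}$ is a zero-free univalent function of $e^{2\pi iu}$ on the punctured unit disc, with winding number one. It extends with a simple zero at the origin. So $Z_+(u)-u$ is a holomorphic function of $e^{2\pi iu}$ on the disc. Likewise, $Z_-(v)-v$ is a holomorphic function of $e^{-2\pi iv}$.

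Suppose that the germ $T_\omega$ is real. By c), $\Im Z_+$ is constant on a segment of the line $\Im u=\pi/\nu$, hence on the whole line. By the maximum principle, $Z_+(u)-u$ is constant. By a), $\Im Z_-$ is constant on $\R$, so $Z_-(v)-v$ is constant too. Then $u(w)-v(w)$ is constant, and $\varphi(\lambda^u)=\psi(\Lambda^{u+\mathrm{const}})$. The left side has zeros and the right side has none. This contradiction proves point 3.

\subsection{The drift of the singularities}\label{sub:drift}

Put $z_k=Z_+(u_k)$. We first show that, for large $k$ and all $b\in\B$ near $b_0$,
\begin{equation}\label{eq:transfer}
R(b)\ge\Re(z_k-z_*)-3 .
\end{equation}
For large $n$, the segment from $z_*+n$ to $z_k+n$ lies inside $\Omega$. Follow it, and then go back to $z_k$ along $Z_+(u_k+[0,n])$. If $k$ and $n$ are large, this path stays in $\Re z\ge\Re z_k-1$. By Proposition~\ref{prop:weld}~b), $G$ continues along the path and vanishes at its end. The continuation is a branch of $f^{\circ(-n)}(G(z+n))$, so it persists for nearby parameters, with a zero near $z_k$. But $T_b$ has no zero in $\Re z>R(b)+1$. In view of \eqref{eq:T}, this gives \eqref{eq:transfer} for $\Im b>0$, and Remark~\ref{rem:sym} gives it for $\Im b<0$.

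Below, $C$ denotes absolute constants. We have
\begin{equation}\label{eq:koebe}
|\Re(Z_+(iy)-Z_+(i))|\le C\quad(y\ge1),\qquad |Z_+'(u)|\le\frac{2}{\min(\Im u,1/2)} .
\end{equation}
The first bound is the distortion theorem for $e^{2\pi iZ_+}$. The second is the one-quarter theorem, since $Z_+$ is injective modulo $1$ on discs of radius at most $1/2$. As $z_k-z_*=Z_+((2k+1)\pi i/\nu)-Z_+(\pi i/\nu)$, point 4 follows from the next proposition.

\begin{prop}\label{prop:turns}
For $b_0$ close to $1$,
\[
\Re\big(Z_+(i)-Z_+(\pi i/\nu)\big)\ge\log^*\frac1{b_0-1}-C .
\]
\end{prop}

\begin{proof}
We will join a point near $Z_+(i)$ to a point near $Z_+(\pi i/\nu)+m+1$ by a path of bounded length, where $m$ is the height of a tower of exponentials.

\smallskip
\emph{The two coordinates.} As $b_0\to1$ we have $\Lambda\to\infty$, $f(w)=\Lambda e^{w-\Lambda}$, $b_0-1\sim\lambda\sim a=\Lambda e^{-\Lambda}$ and $\nu\sim\Lambda$. The function $\varphi$ is univalent on the unit disc, and $\varphi(0)-\varphi(-\lambda)=\lambda$. By the distortion theorem, $K'=1+o(1)$ at points which tend to $0$. Using $K(w)=K(\lambda e^{w-\lambda})/\lambda$, we get, uniformly for $e^{-\Lambda/2}\le w\le\Lambda/2$,
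\begin{equation}\label{eq:K}
K(w)=(1+o(1))(e^w-1),\qquad K'(w)=(1+o(1))e^w .
\end{equation}
Next, $J(w)=\Lambda J_0(\log(\Lambda/w))$, where $J_0$ is the Koenigs function of $x\mapsto-\log(1-x/\Lambda)$ at $0$. This map sends the disc $|x|<\Lambda/2$ injectively into itself, so $J_0$ is univalent there. With $s(w)=\log\log(\Lambda/w)$, the distortion theorem gives
\begin{equation}\label{eq:J}
\frac13\le\frac{d\log J}{ds}\le3,\qquad \Lambda e^{-\Lambda/4}\le w<\Lambda .
\end{equation}

\smallskip
\emph{Four families of arcs.} Put $A(w)=Z_+(u(w))=Z_-(v(w))$, so that $A\circ f=A+1$. The \emph{upper arc} between $w$ and $w'$ is the image by $Z_+$ of the semicircle with endpoints $u(w),u(w')$. The \emph{lower arc} is defined with $Z_-$ and $v$. Both join $A(w)$ to $A(w')$. We use the following arcs:
\[
\begin{array}{clll}
(1)&\text{upper, between }X\text{ and }\Lambda e^{-X},&\quad 2P\le X\le\Lambda/2;\\
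(2)&\text{lower, between }\Lambda-\Lambda/X\text{ and }\Lambda e^{-X},&\quad 8\le X\le\sqrt\Lambda;\\
(3)&\text{upper, between }X\text{ and }e^{-X},&\quad 8\le X\le P/2;\\
(4)&\text{lower, between }e^X\text{ and }e^{-X},&\quad 8\le X\le P/2 .
\end{array}
\]
In each family the endpoints move in opposite directions, away from each other, as $X$ grows. In (1) and (3), measured by $\log K$, they have speed at least $1/2$ and distance at most $CX$, by \eqref{eq:K}. In (2) their $s$-coordinates are $\log(-\log(1-1/X))$ and $\log X$, so they have speed at least $1/X$ and distance at most $2\log X$. In (4) their $s$-coordinates are $\log(P\mp X)$, so they have speed at least $1/(2P)$ and distance at most $CX/P$. By \eqref{eq:K} and \eqref{eq:J}, each family of semicircles lies over a bounded number of periods.

Let $B>0$, and consider the band $|\Im z-\Im Z_+(i)|\le B$. Its area in $\C/\Z$ is $2B$. Let $l_j(X)$ be the length of the part of arc $(j)$ inside the band, and put $l_j(X)=0$ outside the stated range. Apply Proposition~\ref{prop:area} of the Appendix to the density which equals $|Z_\pm'|$ on the preimage of the band and $0$ elsewhere. We obtain
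\[
\int l_j(X)^2\,\frac{dX}X\le CB\quad(j=1,3,4),\qquad \int l_2(X)^2\,\frac{dX}{X\log X}\le CB .
\]
Put $l(X)=l_1(\Lambda/X)+\sum_{j=1}^4l_j(X)$ and $t(X)=\log\log X$. Then
\begin{equation}\label{eq:energy}
\int_8^{\sqrt\Lambda}l(X)^2\,dt(X)\le CB .
\end{equation}

\smallskip
\emph{Choice of a tower.} For $X_0\in[8,e^8)$, put $X_{j+1}=e^{X_j}$. Let $m$ be the index with $P/2<X_m\le e^{P/2}=\sqrt\Lambda$. Then $m\ge\log^*(1/(b_0-1))-C$. The ranges of the $X_j$ are disjoint, and $dt(X_{j+1})/dt(X_j)=\log X_j>2$. So \eqref{eq:energy} gives
\[
\int_8^{e^8}\sum_{j=0}^m2^j\,l(X_j)^2\,dt(X_0)\le CB .
\]
The set of $X_0$ with $X_m<2P$ has $t$-measure at most $t(2P)-t(P/2)$, which tends to $0$. By the Cauchy--Schwarz inequality, we can therefore choose $X_0$ such that
\begin{equation}\label{eq:short}
X_m\ge2P,\qquad \sum_{j=0}^ml(X_j)\le C\sqrt B .
\end{equation}

\smallskip
\emph{The path.} For $0\le j\le m$, arc (1) with parameter $\Lambda/X_j$ joins $A(\Lambda/X_j)$ to
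\[
A(\Lambda e^{-\Lambda/X_j})=A(\Lambda-\Lambda/X_j)+1 .
\]
Arc (2) with parameter $X_j$ joins $A(\Lambda-\Lambda/X_j)$ to $A(\Lambda/X_{j+1})$. Integer translates of these arcs form a path from $A(\Lambda/X_0)$ to $A(\Lambda e^{-X_m})+m+1$. Next, arc (1) with parameter $X_m$ joins $A(\Lambda e^{-X_m})$ to $A(X_m)$. For $j=m-1,\dots,0$, arcs (4) and (3) with parameter $X_j$ join $A(X_{j+1})$ to $A(X_j)$. Altogether we get a path
\[
\text{from }A(\Lambda/X_0)\text{ to }A(X_0)+m+1 .
\]
By \eqref{eq:short}, its length inside the band is at most $C\sqrt B$.

By \eqref{eq:K}, the top of the first semicircle is $i/X_0+o(1)$, and the top of the last one is at bounded hyperbolic distance from $\pi i/\nu$. By \eqref{eq:koebe}, the path passes within $C$ of $Z_+(i)$, and within $C$ of $Z_+(\pi i/\nu)+m+1$. Fix $B$ such that $C+C\sqrt B<B$. Then the path cannot reach the boundary of the band, so its whole length is at most $C\sqrt B$. Hence $Z_+(i)-Z_+(\pi i/\nu)-m$ is bounded by an absolute constant.
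\end{proof}

This completes the proof of the Theorem.

\section{Appendix}\label{sec:app}

\subsection{Proof of Proposition~\ref{prop:theta}}
From \eqref{eq:theta},
\[
\log a(\theta)=-1+\frac{\theta^2}2+O(\theta^4),\qquad \frac{a'(\theta)}{a(\theta)}=\frac{(1-\lambda_+)(1-\lambda_-)}\theta .
\]
On $(0,\pi)$ the derivative is positive, and $a(\theta)\to\infty$ as $\theta\to\pi$. This gives the first claim.

The map $\lambda\mapsto\lambda e^{-\lambda}$ is a covering over $\C\setminus\{0,1/e\}$, see \cite{lambert}. So $\lambda_\pm$ continue from $a>1/e$ to the simply connected domain $\C\setminus(-\infty,1/e]$. They are never real there, since $\lambda e^{-\lambda}\le1/e$ on $\R$. Thus $\Im\lambda_+>0>\Im\lambda_-$, and $\theta=(\lambda_+-\lambda_-)/2i$ has positive real part. The fixed point equations give $\lambda_+/\lambda_-=e^{2i\theta}$. This ratio is not a positive number, so $\Re\theta\ne\pi$. By connectedness $\Re\theta<\pi$, and \eqref{eq:theta} persists by analytic continuation.

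For $\theta=i\tau$ with $\tau>0$, we have $\lambda_+<1<\lambda_-$, so $a'/a\in i\R_{>0}$. Hence $a(i\tau)$ decreases from $1/e$ to $0$, and $a$ maps the right side of the positive imaginary axis locally conformally into the upper half-plane. The local inverses agree with the function $\theta$ above near $a=1/e$, and therefore along all of $(0,1/e)$. \qed

\subsection{Proof of Proposition~\ref{prop:adm}}
a) Here $p\in[0,1]$, so (i) is clear. Differentiating \eqref{eq:lift}, we get
\[
\Phi'=\theta pq\,\big(\cot(\theta p)+\cot(\theta q)\big)=\frac{2pq\,\theta\sin\theta}{\cos(\theta d)-\cos\theta},\qquad d=p-q,
\]
with $\Phi'=1$ at $p=0$ and $p=1$. Fix $p\in(0,1)$. As a function of $\theta$, $\Phi'$ is even and holomorphic on $|\Re\theta|\le\pi$. It is $O(|\theta|)$ at infinity and equals $1$ at $\theta=0$. For $\theta=\pi+i\tau$,
\[
\Re\Phi'=2pq\,\sinh\tau\;\frac{\tau D_1+\pi D_2}{D_1^2+D_2^2},
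\]
where $D_1=\cosh\tau+\cos(\pi d)\cosh(\tau d)$ and $D_2=\sin(\pi d)\sinh(\tau d)$. Since $D_1>0$ and $\tau D_2\ge0$, we have $\Re\Phi'\ge0$ on the boundary of the strip. The Phragm\'en--Lindel\"of principle gives $\Re\Phi'>0$ for $|\Re\theta|<\pi$, which is (ii).

For (iii) we may assume $\Im\theta\ge0$, because $\Delta_{\bar\theta}(-y)=-\overline{\Delta_\theta(y)}$. We claim that
\begin{equation}\label{eq:sigma}
-\Re x<\Im\sigma(x)\le0\qquad\text{for }0<\Re x<\pi,\ \Im x\ge0 .
\end{equation}
The upper bound follows from $\sigma(x)=\sum_{k\ge1}\log(1-x^2/k^2\pi^2)$. For the lower bound, note that
\[
\Im e^{\sigma(x)+ix}=\int_0^1e^{-2t\Im x}\sin(2t\Re x)\,dt>0 .
\]
Indeed, the weight is positive and nonincreasing, and the primitive of the sine factor vanishing at $0$ is positive on $(0,1]$. The quantity $\Im\sigma(x)+\Re x$ lies in $(0,\pi)$ for real $x$, so it stays there by connectedness. This proves \eqref{eq:sigma}. Now
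\[
\Im\Delta=-\Re\theta+\Im\sigma(\theta p)-\Im\sigma(\theta q)\in[-2\Re\theta,0),
\]
which gives (iii).

b) At $\eta=\varepsilon=0$, conditions (i) and (ii) hold, and $\Im(\Delta(cy)/c)=0$. The derivatives of this last function in $\eta$ and $\varepsilon$ are continuous up to $y=\pm\infty$. It suffices to show that both are negative on $[-\infty,+\infty]$ at $\eta=\varepsilon=0$. Put $\kappa(x)=\coth x-1/x$, which lies in $[0,1)$ for $x\ge0$. The derivative in $\eta$ is
\[
-1-p\kappa(\tau p)+q\kappa(\tau q)<0 .
\]
The derivative in $\varepsilon$ is $y\Delta'(y)-\Delta(y)$, where
\[
\Delta=\tau+\int_{\tau q}^{\tau p}\kappa(x)\,dx>0,\qquad 0\le\Delta'=\tau pq\,(\kappa(\tau p)+\kappa(\tau q))\le2\tau pq .
\]
It is negative for $y\le0$. For $y\ge0$ we have $\Delta\ge\tau$ and $y\Delta'\le2\tau ye^{-y}\le2\tau/e$, so it is negative as well. \qed

\subsection{A length--area inequality}

\begin{prop}\label{prop:area}
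Let $x_1<x_2$ be $C^1$ functions of $X$ such that $x_2'\ge k$ and $x_1'\le-k$, where $k=k(X)>0$. Let $S_X$ be the semicircle with endpoints $x_1(X),x_2(X)$ in a fixed half-plane. For every Borel function $\varrho\ge0$,
\[
\int\Big(\int_{S_X}\varrho\,ds\Big)^2\frac{k\,dX}{x_2-x_1}\le\frac\pi2\iint_{\bigcup S_X}\varrho^2 .
\]
\end{prop}

\begin{proof}
By the Cauchy--Schwarz inequality, the square is at most $\frac\pi2(x_2-x_1)\int_{S_X}\varrho^2ds$. The semicircles are nested, and their normal velocity is at least $\min(x_2',-x_1')\ge k$. So $k\,ds\,dX$ is at most the element of area.
\end{proof}

\end{document}
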